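# Monotone shooting: a short proof of the Bonheure–Noris–Weth theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonheure, Noris and Weth proved that semilinear Neumann problems in a ball have increasing radial solutions, with no growth restriction on the nonlinearity. We derive all three of their existence theorems from one elementary argument. We shoot with a modified equation whose solutions cannot decrease, and observe that the modification is inactive on any solution that meets the Neumann condition. The intermediate value theorem then gives the result.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^N$, $N\ge2$. We consider

$$
-\Delta u+b(|x|)\,x\cdot\nabla u+u=a(|x|)f(u),\quad u>0\quad\text{in }B,\qquad \partial_\nu u=0\quad\text{on }\partial B. \tag{P}
$$

Throughout, we assume that

- $a,b\in C[0,1]$, and $a$ is nonnegative and nondecreasing;
- $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz, and $f(0)=0$.

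Let $\lambda=\lambda_2^{\rm rad}>1$ be the second radial Neumann eigenvalue of $-\Delta+1$ in $B$.

**Theorem 1.** *Suppose that $a$ is nonconstant, that $f(s)/s\to0$ as $s\to0^+$, and that $a(0)f(s)\ge s$ for all large $s$. Then (P) has a nonconstant, nondecreasing radial solution $u\in C^2(\overline B)$.*

**Theorem 2.** *Let $a\equiv1$ and $b\equiv0$. Suppose that $f(\beta)=\beta$ for some $\beta>0$, that $f$ is $C^1$ near $\beta$, and that $f'(\beta)>\lambda$. Then (P) has a radial solution $u\in C^2(\overline B)$ with $u'(r)>0$ for $0<r<1$.*

Theorem 1 contains Theorems 1.1 and 1.2 of Bonheure, Noris and Weth [3], and Theorem 2 contains their Theorem 1.3. Indeed, they assume that $a$ and $f$ are $C^1$ and nondecreasing, with

$$
a(0)>0,\qquad f(0)=f'(0)=0,\qquad \liminf_{s\to\infty}\frac{f(s)}s>\frac1{a(0)} .
$$

They also require $b\le0$ and $(rb)'>-1-(N-1)/r^2$.

### Previous proofs

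*Nonconstant weight.* Barutello, Secchi and Serra [1] treated $b\equiv 0$ by shooting, following the first critical point of the trajectory with the implicit function theorem. They assume that $f(s)/s$ is strictly increasing. Serra and Tilli [8], under a similar assumption, introduced a variational method in the cone of nondecreasing radial functions. The proof in [3] removes this assumption by means of an invariant cone, a priori estimates and a Krasnosel'skiĭ fixed point theorem. Another variational approach is due to Cowan and Moameni [6].

*Constant weight.* Here one must also avoid the constant solutions. The proof in [3] uses a subcritical truncation, a cone-preserving gradient flow, a mountain pass argument and an energy expansion. Colasuonno and Noris extended it to the $p$-Laplacian and to nonmonotone $f$; see [5]. Proofs by global bifurcation, under other hypotheses on $f$, were given by Ma, Chen and Lu [7] and by Bonheure, Grumiau and Troestler [2].

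The simplest earlier proof that I know is the shooting argument of Boscaggin, Colasuonno and Noris [4]. It continues trajectories by an energy estimate and passes to polar coordinates around $(\beta,0)$ in the phase plane. It then compares the singular equation for the angle with that of an eigenfunction, whose rotation is known from oscillation theory. That paper goes further in other directions: it covers oscillating solutions, annuli and the $p$-Laplacian. However, it assumes that $\beta$ is the only positive fixed point of $f$, and it does not treat a weight or a drift.

### What is new

The contribution is the proof. We write the radial equation as a system $\rho u'=v$, $v'=\rho g(r,u)$, and **replace $v$ by its positive part in the first equation**. This builds the monotonicity constraint of [8] into the initial value problem. Every trajectory with $u(0)>0$ is then positive and nondecreasing, so there are no turns to count and no critical point to follow. Every zero of the continuous function $u(0)\mapsto v(1)$ on $(0,\infty)$ gives a monotone solution of (P).

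Theorem 1 then follows from the sign of an integrand, and Theorem 2 needs one Wronskian identity in addition. We use only the contraction principle, uniqueness for regular ODEs, and calculus. In particular we need no energy, polar coordinates or nodal properties of eigenfunctions. As a by-product, Theorem 1 needs neither the monotonicity of $f$ nor the conditions on $b$ imposed in [3].

## 2. Monotone shooting

Extend $f$ by $0$ to $s<0$, and put

$$
g(r,s)=s-a(r)f(s),\qquad \rho(r)=r^{N-1}\exp\Big(-\int_0^r t\,b(t)\,dt\Big),\qquad C=e^{\|b\|_\infty}.
$$

Then $g$ is nonincreasing in $r$, and $\rho(t)\le C\rho(r)$ for $0\le t\le r\le1$. The radial form of (P) is

$$
(\rho u')'=\rho\,g(r,u), \tag{1}
$$

with $u>0$ and $u'(0)=u'(1)=0$. For $d\ge0$ we solve instead

$$
u(r)=d+\int_0^r\frac{v^+(t)}{\rho(t)}\,dt,\qquad\text{where}\quad v(r)=\int_0^r\rho(t)\,g(t,u(t))\,dt \tag{2}
$$

and $v^+=\max\{v,0\}$. For continuous $u$ we have $v(r)/\rho(r)=O(r)$, so the first integrand is continuous and vanishes at $0$.

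**Lemma 3.** *For each $d\ge0$, problem (2) has a unique solution $u_d\in C[0,1]$. It is nondecreasing, it satisfies $d\le u_d\le e^Cd$, and it depends continuously on $d$ in the uniform norm.*

*Proof.* Any solution is $C^1$ and nondecreasing. Since $af\ge0$, we have $g(t,u(t))\le u(t)\le u(r)$ for $t\le r$. Hence $u'\le Cu$, and so $d\le u\le e^Cd$.

This bound also holds with $f(\min\{s,e^CD\})$ in place of $f(s)$. For $d\in[0,D]$, that replacement therefore does not change the set of solutions. So we may assume that $g$ is globally Lipschitz in $s$, with constant $L>0$.

Let $T_du$ be the right side of the first equation in (2). Give $C[0,1]$ the usual Bielecki norm $\|u\|=\max_r e^{-kr}|u(r)|$, with $k=\sqrt{2CL}$. Since $v\mapsto v^+$ is $1$-Lipschitz,

$$
|T_du-T_dw|(r)\le CL\int_0^r\!\!\int_0^t|u-w|(s)\,ds\,dt\le\tfrac12e^{kr}\|u-w\|.
$$

Thus $T_d$ has a unique fixed point $u_d$, and $\|u_d-u_{d'}\|\le2|d-d'|$. ∎

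Let $v_d$ be the function $v$ associated with $u_d$. By Lemma 3, the function

$$
F(d)=v_d(1)=\int_0^1\rho(r)\,g(r,u_d(r))\,dr
$$

is continuous. The next lemma is the key observation.

**Lemma 4.** *If $F(d)\ge0$, then $v_d\ge0$ on $[0,1]$, and $u_d$ is a $C^2$ solution of (1). If $F(d)=0$ and $d>0$, then $u_d(|x|)$ is a $C^2(\overline B)$ solution of (P).*

*Proof.* Write $u=u_d$ and $v=v_d$, and suppose that $v$ is negative somewhere. Since $v(0)=0\le v(1)$, there is an interval on which $v<0$ and at whose endpoints $v=0$. By the mean value theorem, it contains points $s<t$ with $v'(s)<0<v'(t)$. But $u$ is constant on this interval, so $v'/\rho=g(r,u)$ is nonincreasing there. This is a contradiction.

Hence $\rho u'=v$. This gives (1) on $(0,1]$, with $u'(0)=0$ and $\rho(1)u'(1)=F(d)$. As $r\to0$, formula (2) gives $u'(r)/r\to g(0,d)/N$, and (1) then shows that $u''(r)$ has the same limit. So $u(|x|)\in C^2(\overline B)$. Finally, $u\ge d$ gives positivity when $d>0$. ∎

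## 3. Proof of Theorem 1

We have $g(r,s)>0$ for all small $s>0$ and $g(r,s)\le0$ for all large $s$, uniformly in $r$. Since $d\le u_d\le e^Cd$, it follows that $F(d)>0$ for small $d>0$ and $F(d)\le0$ for large $d$. So $F(d)=0$ for some $d>0$, and $u_d$ is a nondecreasing solution of (P) by Lemma 4. It is nonconstant, because $d\equiv a(r)f(d)$ would force $a$ to be constant. ∎

## 4. Proof of Theorem 2

Now $\rho=r^{N-1}$ and $g(s)=s-f(s)$. Since $g(0)=g(\beta)=0$ and $g'(\beta)<0$, there is a largest zero $\alpha$ of $g$ in $[0,\beta)$, and $g>0$ on $(\alpha,\beta)$. By the uniqueness in Lemma 3, $u_\alpha\equiv\alpha$ and $u_\beta\equiv\beta$. Let $d\in(\alpha,\beta)$ and $u=u_d$.

**Step 1. If $F(d)\ge0$, then $u'>0$ on $(0,1)$.** By Lemma 4, $u$ solves (1). A zero $r_0\in(0,1)$ of $u'$ would be a minimum of $u'$. Then $u''(r_0)=0$, and so $g(u(r_0))=0$. Uniqueness for the Cauchy problem for (1) at $r_0$ would give $u\equiv u(r_0)$, contradicting $g(d)>0$.

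**Step 2. If $d$ is close to $\alpha$, then $F(d)>0$.** By Lemma 3 we have $\alpha<d\le u<\beta$ on $[0,1]$, so $g(u)>0$.

**Step 3. If $d$ is close to $\beta$, then $F(d)<0$.** By Lemma 3, $u$ is uniformly close to $\beta$, so $f'(u)>\lambda$ on $[0,1]$. Suppose that $F(d)\ge0$. Then $u$ solves (1), and $u'>0$ on $(0,1)$.

Let $\varphi$ be a radial eigenfunction for $\lambda$, so that

$$
(\rho\varphi')'=(1-\lambda)\rho\varphi,\qquad \varphi'(0)=\varphi'(1)=0 .
$$

It is nonconstant, since $\lambda\ne1$. After changing its sign if necessary, we can choose $0\le r_1<r_2\le1$ with $\varphi'>0$ on $(r_1,r_2)$ and $\varphi'(r_1)=\varphi'(r_2)=0$. As in Sturm's comparison argument, consider the Wronskian of $u'$ and $\varphi'$:

$$
W=\rho\,(u'\varphi''-u''\varphi')=(1-\lambda)\,\varphi\,\rho u'-g(u)\,\rho\varphi' .
$$

Since $\varphi''(r_1)\ge0\ge\varphi''(r_2)$, the first expression gives $W(r_1)\ge0\ge W(r_2)$. When we differentiate the second expression, the two terms containing $\varphi\, g(u)$ cancel, leaving

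$$
W'=\big(f'(u)-\lambda\big)\,\rho\,u'\varphi'>0\quad\text{on }(r_1,r_2).
$$

This is a contradiction.

By Steps 2 and 3, $F(d)=0$ for some $d\in(\alpha,\beta)$. By Lemma 4 and Step 1, $u_d$ solves (P) and $u_d'>0$ on $(0,1)$. ∎

## 5. Complements

The paper [3] records two further properties of its solutions outside the statements of its theorems. Both hold for the solutions obtained by our method.

**Location.** In Theorem 2, let $\gamma$ be the next fixed point of $f$ above $\beta$, with $\gamma=\infty$ if there is none. Then the solution can be chosen so that

$$
\alpha<u(0)<\beta<u(1)<\gamma .
$$

To see this, apply Section 4 to $\tilde f(s)=f(\min\{s,\gamma\})$. Since $u'\ge0$ and $u'(1)=0$, we have $u(1)-\tilde f(u(1))=u''(1)\le0$. Equality would make $u$ constant, by uniqueness at $r=1$. Hence $\tilde f(u(1))>u(1)$. As $\tilde f(s)\le s$ for $s\in[\alpha,\beta]$ and for $s\ge\gamma$, we get $\beta<u(1)<\gamma$. In particular, $u$ solves the original problem and crosses $\beta$ exactly once. Different fixed points $\beta$ with $f'(\beta)>\lambda$ give different solutions.

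**Strict monotonicity.** In Theorem 1, suppose that $a$ and $f$ are $C^1$, as in [3]. Then $v=\rho u'\ge0$ satisfies

$$
\Big(\frac{v'}{\rho}\Big)'=\big(1-af'(u)\big)\frac v\rho-a'f(u)\le\frac{|1-af'(u)|}{\rho}\,v\qquad\text{on }(0,1).
$$

Since $v\not\equiv0$, the one-dimensional strong maximum principle gives $v>0$ on $(0,1)$. So $u$ is strictly increasing.
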